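# Sound in a cigar-shaped logarithmic Bose–Einstein condensate beyond the Thomas–Fermi and linear approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study density fluctuations in an elongated condensate governed by the three-dimensional logarithmic wave equation, without assuming the Thomas–Fermi approximation, smooth data or tight confinement. For every finite-energy state, the linear particle density obeys an exact one-dimensional wave equation whose source is controlled by the energy. For negative coupling $b$, this gives an explicit bound on the error of linear acoustics, optimal up to a factor of eight. For positive $b$, a uniform periodic condensate is nonlinearly stable if and only if its length is at most $\pi\hbar/\sqrt{mb}$. A longer one departs from uniformity at the linear growth rate, which never exceeds $b/\hbar$. For negative $b$ we also prove that three-dimensional solutions follow one-dimensional isothermal Euler and Korteweg–de Vries flows on their full nonlinear time scales. The constants in all these estimates are independent of the transverse trap.

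**Keywords:** logarithmic condensate, sound propagation, dimensional reduction, modulational instability, relative energy.

## 1. Introduction

Sound pulses in elongated atomic condensates were observed soon after the condensates themselves [1]. In Gross–Pitaevskii theory their speed involves an average of the density over the cross section, so it depends on the trap [2,3]. A different model of quantum Bose liquids has a logarithmic nonlinearity [4,5], for which pressure is linear in density.

Zloshchastiev [6] studied sound in a cigar-shaped logarithmic condensate. Using the Thomas–Fermi and linear approximations, he obtained $\sigma_{tt}+(b/m)\sigma_{zz}=0$ for the linear density $\sigma$. This equation is hyperbolic for $b<0$ and elliptic for $b>0$. Its error was not estimated, and large inhomogeneities, nonlinear effects and shocks were left open.

The rigorous literature covers parts of this problem. Products of transverse and axial solutions are exact solutions [4], but for nearby data the standard estimate [7] allows exponential growth at a rate of order $|b|/\hbar$, however weak the wave. Without a trap, well-posedness on a nonzero background is known [8], as is long-time stability of plane waves under small smooth perturbations [9]. For ground states on a waveguide, Ref. [10] proves asymptotic dimensional reduction and leaves open whether the reduction becomes exact. For the untrapped Gross–Pitaevskii equation, the linear wave regime is justified for smooth vortex-free data [11]. The Korteweg–de Vries (KdV) limit in the energy space is known in one dimension [12].

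Here we treat arbitrary finite-energy states in three dimensions, with estimates uniform over transverse traps. Section 2 describes the model. Section 3 derives the exact wave equation and its consequences for both signs of $b$ (Results 1 and 2). Section 4 treats sound of finite amplitude (Result 3). Harmonic and axial traps are considered in Section 5, and Section 6 concludes.

## 2. The model

We use units $\hbar=m=|b|=1$, so that $b=\pm1$. Lengths are measured in $\hbar/\sqrt{m|b|}$, times in $\hbar/|b|$, and velocities in $\bar c_s=\sqrt{|b|/m}$. The wave equation is

$$i\Psi_t=\left[-\tfrac12\nabla^2+V(x,y)-b\ln n\right]\Psi,\qquad n=|\Psi|^2. \tag{1}$$

The axial coordinate $z$ has period $H$. Even solutions describe a cigar of length $H/2$ with Neumann ends. The trap $V\ge0$ is any locally bounded function with $V\ge\varrho^\beta$ for large $\varrho=\sqrt{x^2+y^2}$ and some $\beta>0$. It may be shallow, asymmetric or have several wells.

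Multiplying $\Psi$ by a constant, or changing the critical density inside the logarithm, only produces a time-dependent phase. We therefore normalize the particle number to $N=H$.

Let $\mathcal X$ be the space of $\Psi\in H^1$ with $\sqrt V\,\Psi\in L^2$. Every initial state in $\mathcal X$ generates a unique global solution, which conserves $N$ and

$$E=\int\left(\tfrac12|\nabla\Psi|^2+Vn-bn\ln n\right)d^3x$$

(see the Appendix). Below, "solution" means any such solution. Vortices and vacuum regions are allowed.

Define the linear density, the current and the axial momentum flux by

$$\sigma=\int n\,dx\,dy,\qquad j=\int\operatorname{Im}(\Psi^*\Psi_z)\,dx\,dy,\qquad \Pi=\int|\Psi_z|^2\,dx\,dy .$$

The mean of $\sigma$ is 1. From now on, integrals without a measure and norms $\|\cdot\|$ (the $L^2$ norm) refer to one period in $z$. Put

$$K=\tfrac12\int\Pi,\qquad S=\int\sigma\ln\sigma .$$

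The Cauchy–Schwarz inequality gives

$$\tfrac14\sigma_z^2+j^2\le\sigma\Pi,\qquad \|(\sqrt\sigma)_z\|^2\le2K. \tag{2}$$

For any positive $r(z)$ of mean 1, the inequality $s\ln s-s+1\ge(\sqrt s-1)^2$ gives

$$\int\sigma\ln(\sigma/r)\ge\|\sqrt\sigma-\sqrt r\|^2. \tag{3}$$

The function $\sqrt\sigma-1$ vanishes somewhere. Integrating the derivative of its square from that zero along both arcs of the circle, and using (2) and (3), we get

$$\max_z(\sqrt\sigma-1)^2\le\sqrt{2SK}. \tag{4}$$

For a transverse profile $\varphi(x,y)$ of unit norm, let

$$e[\varphi]=\int\left(\tfrac12|\nabla\varphi|^2+V|\varphi|^2-b|\varphi|^2\ln|\varphi|^2\right)dx\,dy .$$

Let $\varphi_0$ be a minimizer and $e_0=e[\varphi_0]$. The uniform cigar is $\Psi=\varphi_0$, up to a phase. Normalizing each cross section separately, as in [10], we write the conserved excitation energy as

$$\mathcal E\equiv E-Ne_0=K-bS+E_\perp,\qquad E_\perp=\int\sigma\left(e[\Psi/\sqrt\sigma]-e_0\right)\ge0. \tag{5}$$

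The trap enters (5) only through the nonnegative term $E_\perp$.

## 3. Linear regime

Integrating the mass and axial momentum balances over the cross section gives

$$\sigma_t+j_z=0,\qquad j_t+\left(\Pi-b\sigma-\tfrac14\sigma_{zz}\right)_z=0. \tag{6}$$

The Appendix proves these equations, in the sense of distributions, for every solution. For a general nonlinearity, the term $-b\sigma$ would be $\int p(n)\,dx\,dy$, which depends on the transverse profile. Here the pressure is $p=-bn$, and the profile drops out. Eliminating $j$,

$$\left(\partial_t^2+b\,\partial_z^2+\tfrac14\partial_z^4\right)\sigma=\Pi_{zz}. \tag{7}$$

Rearranging fluid equations into a forced wave equation is Lighthill's idea [13]. Marginal densities of Schrödinger flows were used in [14], and the linearity of the logarithmic pressure was exploited in [15]. What we use here is that the source in (7) is nonnegative and has integral $2K$.

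Write $\hat\sigma_k=\int\sigma e^{-ikz}$, where $k$ is a nonzero multiple of $k_1=2\pi/H$. Then

$$\partial_t^2\hat\sigma_k+\Omega_k^2\hat\sigma_k=-k^2\hat\Pi_k,\qquad \Omega_k^2=-bk^2+\tfrac14k^4,\qquad|\hat\Pi_k|\le2K .$$

Thus $\Omega_k$ is the Bogoliubov frequency of the untrapped liquid. Let $\sigma^{\rm lin}$ solve (7) with zero right-hand side and with the same initial $\sigma$ and $\sigma_t=-j_z$. Duhamel's formula for the error $d=\sigma-\sigma^{\rm lin}$ gives, for $t\ge0$,

$$|\hat d_k(t)|\le2k^2\int_0^t\left|\frac{\sin\Omega_k(t-s)}{\Omega_k}\right|K(s)\,ds. \tag{8}$$

It remains to bound $K$, and this depends on the sign of the coupling.

### 3.1. Case $b<0$

All three terms in (5) are now nonnegative, so $K\le\mathcal E$. Also $k^2/\Omega_k\le\min(|k|,2)$. Hence (8) gives

$$|\hat d_k(t)|\le\frac{2\mathcal E k^2t}{\Omega_k}\le2\mathcal E t\,\min(|k|,2). \tag{9}$$

There are at most $\kappa H/\pi$ modes with $0<|k|\le\kappa$. The part $d_{\le\kappa}$ of the error carried by these modes therefore satisfies

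$$\max_z|d_{\le\kappa}(z,t)|\le\frac2\pi\,\mathcal E\kappa^2t. \tag{10}$$

To include all wavelengths, assume $\mathcal E\le1$. By (4), $\sigma\le4$, and then (2) gives $\|\sigma_z\|^2+4\|j\|^2\le32\mathcal E$. Since $k^2/\Omega_k\le2$, we have

$$|k\hat\sigma^{\rm lin}_k(t)|^2\le|k\hat\sigma_k(0)|^2+4|\hat j_k(0)|^2 ,$$

and so $\|d_z\|^2\le128\mathcal E$. Using (9) for $|k|\le\kappa$ and this bound for $|k|>\kappa$,

$$\|d\|^2\le\frac{16}{\pi}\mathcal E^2t^2\kappa+\frac{128\,\mathcal E}{\kappa^2}.$$

The choice $\kappa=4(\mathcal Et^2)^{-1/3}$ yields

$$\|\sigma-\sigma^{\rm lin}\|\le6\,\mathcal E^{1/2}(\mathcal Et^2)^{1/3}. \tag{11}$$

We have proved the following.

**Result 1.** *Let $b<0$. For every trap, every length $H$ and every solution, the bounds (9) and (10) hold at all times $t\geq 0$. If $\mathcal E\le1$, so does (11).*

In ordinary units, (9) reads $|\hat d_k|\le2\mathcal Ek^2t/(m\Omega_k)$, where $\Omega_k^2=\bar c_s^2k^2+\hbar^2k^4/4m^2$. Section 4.2 shows that this is optimal up to a factor of eight.

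A pulse of amplitude $\epsilon$ and width $\ell\ge1$ has $\mathcal E\sim\epsilon^2\ell$. At resolution $\kappa\sim1/\ell$, the error (10) is at most of order $\epsilon^2t/\ell$. It is small compared with the pulse until the steepening time $\ell/\epsilon$. Since $0\le\Omega_k-|k|\le|k|^3/8$, the d'Alembert equation of [6] is recovered at this resolution when $t\ll\min(\ell/\epsilon,\ell^3)$. The width of the cigar plays no role, and it may exceed $\ell$.

### 3.2. Case $b>0$

Now $\mathcal E=K-S+E_\perp$, so we need an upper bound on $S$. Put $\gamma=(H/\pi)^2=4/k_1^2$. Then

$$S\le6H\ln\left(1+\frac{\gamma K}{6H}\right)\le\gamma K. \tag{12}$$

This is the sharp logarithmic Sobolev inequality on the circle [16] with a remainder. Such improvements are known (see, e.g., [17]), and we include the heat-flow proof, following [18], to fix the constants.

By approximation, take $\sigma$ smooth and positive, and evolve it by $\sigma_s=\sigma_{zz}$. With $g=\sqrt\sigma$ and $I=4\int g_z^2$, we have $dS/ds=-I$ and

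$$\frac{dI}{ds}=-8\int\Big(g_{zz}-\frac{g_z^2}{g}\Big)^2=-8\int g_{zz}^2-\frac83\int\frac{g_z^4}{g^2}\le-2k_1^2I-\frac{I^2}{6H}.$$

The last step uses the Wirtinger and Cauchy–Schwarz inequalities. Hence

$$S=\int_0^\infty I\,ds\le\int_0^{I(0)}\frac{dI}{2k_1^2+I/6H},$$

and $I(0)\le8K$ gives (12).

*Branch $H\le\pi$.* Here $\gamma\le1$. Using (12) and $s-\ln(1+s)\ge s^2/(2+2s)$, we find

$$\mathcal E\ge E_\perp+\max\left\{(1-\gamma)K,\ \frac{K^2}{12H+2K}\right\}. \tag{13}$$

Thus $\mathcal E\ge0$, with equality only for $z$-independent minimizers of $e$. By (13), (12) and (4), every solution satisfies, at all times,

$$E_\perp\le\mathcal E,\qquad K\le2\mathcal E+\sqrt{12H\mathcal E},\qquad\max_z(\sqrt\sigma-1)^2\le\sqrt2\,K. \tag{14}$$

For $H<\pi$, all frequencies $\Omega_k$ are real and $K\le\mathcal E/(1-\gamma)$. Then (8) gives

$$|\hat d_k(t)|\le\frac{2\mathcal Ek^2t}{(1-\gamma)\,\Omega_k}. \tag{15}$$

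*Branch $H>\pi$.* The modes with $|k|<2$ are now linearly unstable. Their largest growth rate is

$$\Gamma=\max_{0<|k|<2}\sqrt{k^2-k^4/4}\in(0,1].$$

In this branch all constants depend on $H$ only. Suppose that, for some $0<\delta\le1$,

$$\mathcal E\le\delta^2,\qquad\|\sigma(0)-1\|+\|j(0)\|\le\delta. \tag{16}$$

Since $K\le1+S$ and the first bound in (12) is logarithmic in $K$, both $K$ and $S$ are bounded for all times. By (4), $\sigma\le\sigma_*$ for some constant $\sigma_*$. Then (2) gives $\|\sigma_z\|^2\le8\sigma_*K$.

Set $\kappa^2=16\sigma_*$ and $Y^2=H^{-1}\sum_{0<|k|\le\kappa}|\hat\sigma_k|^2$. From $\ln\sigma\le\sigma-1$ we obtain

$$S\le\|\sigma-1\|^2\le Y^2+\kappa^{-2}\|\sigma_z\|^2\le Y^2+\tfrac12K .$$

Together with $K\le\mathcal E+S$, this gives

$$K\le2\delta^2+2Y^2. \tag{17}$$

So finitely many density modes control the whole axial kinetic energy.

Next, $k^2|\sin(\Omega_ks)/\Omega_k|\le Ce^{\Gamma s}$ for all $k$ and $s\ge0$, including a possible marginal mode $|k|=2$. Equations (8), (16) and (17) imply, with some $C_1\ge1$,

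$$Y(t)\le C_1\delta e^{\Gamma t}+C_1\int_0^te^{\Gamma(t-s)}\left(\delta^2+Y(s)^2\right)ds .$$

We close this by the usual continuity argument [19]. As long as $Y(s)\le2C_1\delta e^{\Gamma s}$, the last term is at most $C_1(1+4C_1^2)\delta^2e^{2\Gamma t}/\Gamma$. This is less than $C_1\delta e^{\Gamma t}$ whenever $\delta e^{\Gamma t}\le\theta\equiv\Gamma/(2+8C_1^2)$. The bound on $Y$ therefore persists, and (17) and (8) give

$$K(t)+\sup_k|\hat d_k(t)|\le C\delta^2e^{2\Gamma t}\qquad\text{while }\ \delta e^{\Gamma t}\le\theta. \tag{18}$$

Finally, take $\Psi(0)=\varphi_0\sqrt{1+\alpha\cos kz}$, where $k$ is the fastest mode and $\alpha>0$ is small. Its energy is

$$\mathcal E=\tfrac14\alpha^2H\left(\tfrac14k^2-1\right)+O(\alpha^3)<0,$$

so the uniform cigar is not a ground state. Condition (16) holds with $\delta=C\alpha$, and (18) gives

$$\hat\sigma_k(t)=\tfrac12\alpha H\cosh\Gamma t+O(\alpha^2e^{2\Gamma t}).$$

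This reaches a size independent of $\alpha$ at time $\Gamma^{-1}\ln(1/\alpha)+O(1)$. In ordinary units, the two branches give the following.

**Result 2.** *Let $b>0$ and $H_c=\pi\hbar/\sqrt{mb}$. For every trap:*

*(a) If $H\le H_c$, all ground states are axially uniform and are stable for all times in the sense of (14). If $H<H_c$, the density oscillates according to linear theory, with the error (15).*

*(b) If $H>H_c$, the uniform cigar is not a ground state and is nonlinearly unstable. All solutions satisfying (16) follow linear theory with the error (18), where $\Gamma\le b/\hbar$.*

The elliptic equation of [6] has unbounded growth rates and no stable lengths. Both features come from dropping the fourth derivative in (7).

The statements about ground states use only that $e_0$ is finite and attained. They therefore also hold for $V=0$ in any transverse dimension, where $\varphi_0$ is the Gausson. In the notation of [10], $H=2\pi/\sqrt{2\mu}$. The minimizers studied there are thus independent of the periodic variable exactly when $\mu\ge2$, which settles the question left open in that paper.

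## 4. Nonlinear regime

Let $b=-1$. We compare an arbitrary solution with a smooth periodic one-dimensional flow of density $r(z,t)>0$ and velocity $u(z,t)$. We require that $r$ has mean 1 and that $r_t+(ru)_z=0$. Put $w=r_z/2r$, and let

$$f=u_t+uu_z+2w-\tfrac12(w_z+w^2)_z \tag{19}$$

be the residual of this flow in the one-dimensional quantum Euler equation. Define

$$Q=\int|(\partial_z-w-iu)\Psi|^2dx\,dy,\qquad \mathcal R=\tfrac12\int Q+\int\sigma\ln(\sigma/r)+E_\perp. \tag{20}$$

All three terms of $\mathcal R$ are nonnegative. They control the density through (3), the current through $(j-\sigma u)^2\le\sigma Q$, and the transverse excitation through $E_\perp$.

Relative energies of this type are a standard tool for quantum fluids [20,21]. The version (20) compares a three-dimensional state with a one-dimensional flow, and it needs no information about the transverse spectrum.

Expanding the square in (20) gives

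$$\Pi=Q+w\sigma_z+2uj-(w^2+u^2)\sigma. \tag{21}$$

With (5), it follows that

$$\mathcal R=\mathcal E+\int(A\sigma-uj),\qquad A=\tfrac12(w_z+w^2+u^2)-\ln r .$$

Since $\mathcal E$ is conserved and $A,u$ are smooth, (6) gives

$$\frac{d\mathcal R}{dt}=\int\left[-u_z\Pi+(A_z-u_t)\,j+\left(A_t-u_z+\tfrac14u_{zzz}\right)\sigma\right].$$

The continuity equation implies $(\ln r)_t=-u_z-2uw$ and $w_t=-\tfrac12u_{zz}-(uw)_z$. Using these and (19), one finds

$$A_z-u_t-2uu_z=-f,$$

$$A_t-u_z+\tfrac14u_{zzz}+(u_zw)_z+u_z(w^2+u^2)=uf .$$

After (21) is substituted and the $\sigma_z$ term is integrated by parts, these two expressions are the coefficients of $j$ and $\sigma$. We arrive at the exact identity

$$\frac{d\mathcal R}{dt}=-\int u_zQ-\int f\,(j-\sigma u). \tag{22}$$

Let $u_z^-=\max(-u_z,0)$ be the compression rate. The first term in (22) is at most $2\|u_z^-\|_\infty\mathcal R$. The second is at most $\|f\sqrt\sigma\|\sqrt{2\mathcal R}$, and (3) gives

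$$\|f\sqrt\sigma\|\le\|f\sqrt r\|+\|f\|_\infty\sqrt{\mathcal R}.$$

Gronwall's lemma now proves the following.

**Result 3.** *Let $b<0$. For every trap, every solution and every reference flow as above,*

$$\sqrt{\mathcal R(t)}\le e^{\Lambda(t)}\left[\sqrt{\mathcal R(0)}+\int_0^t\|f\sqrt r\|\,ds\right],\qquad\Lambda(t)=\int_0^t\left(\|u_z^-\|_\infty+\|f\|_\infty\right)ds. \tag{23}$$

For an exact one-dimensional solution, $f=0$. Three-dimensional deviations from it can then grow only as fast as the flow compresses.

### 4.1. Long waves of large amplitude

Let $(\tilde r,\tilde u)(\zeta,\tau)$ be a smooth solution of the isothermal Euler equations

$$\tilde r_\tau+(\tilde r\tilde u)_\zeta=0,\qquad\tilde u_\tau+\tilde u\tilde u_\zeta+(\ln\tilde r)_\zeta=0$$

for $0\le\tau\le\tau_0$. Assume that it has period 1 and that $\tilde r$ is positive with mean 1. For $H\ge1$, take $(r,u)=(\tilde r,\tilde u)(z/H,t/H)$.

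Only the last term of (19) survives, so $f=O(H^{-3})$, while $u_z=O(H^{-1})$. By (23),

$$\sqrt{\mathcal R(t)/H}\le C\left(\sqrt{\mathcal R(0)/H}+H^{-2}\right),\qquad0\le t\le\tau_0H, \tag{24}$$

where $C$ depends only on the Euler solution. This justifies the one-dimensional hydrodynamics used in [6], at any amplitude, for as long as the Euler flow stays smooth.

### 4.2. Weakly nonlinear waves

Let $a(\zeta,\tau)$ be a smooth solution, of zero mean and period $L\ge1$, of the KdV equation

$$a_\tau+aa_\zeta-\tfrac18a_{\zeta\zeta\zeta}=0 .$$

Equivalently, $a_\tau=-q_\zeta$ with $q=\tfrac12a^2-\tfrac18a_{\zeta\zeta}$. Let $M$ bound the Sobolev $H^6$ norm of $a$ on the time interval considered. Set

$$H=L/\epsilon,\quad\zeta=\epsilon(z-t),\quad\tau=\epsilon^3t,\qquad r=1+\epsilon^2a,\quad ru=\epsilon^2a+\epsilon^4q .$$

For $\epsilon\le\epsilon_0(M)$ we have $r\ge1/2$, and the continuity equation holds exactly. In conservation form, (19) reads

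$$rf=(ru)_t+\left(ru^2+r-\tfrac14r_{zz}+r_z^2/4r\right)_z .$$

The terms of order $\epsilon^3$ cancel. Those of order $\epsilon^5$ add up to $a_\tau+q_\zeta=0$. What remains is

$$rf=\epsilon^7\left[q_\tau+\left(\frac{2aq+\epsilon^2q^2-a^3+\tfrac14a_\zeta^2}{r}\right)_\zeta\right].$$

Therefore $\|f\|_\infty\le C\epsilon^7$, $\|f\sqrt r\|\le C\epsilon^{13/2}$ and $\|u_z\|_\infty\le C\epsilon^3$, with $C=C(M)$. Equation (23) becomes

$$\sqrt{\mathcal R(t)}\le e^{C\tau}\left(\sqrt{\mathcal R(0)}+C\tau\,\epsilon^{7/2}\right). \tag{25}$$

The wave itself has size $\|\sqrt r-1\|\sim\epsilon^{3/2}$. Thus every three-dimensional state with $\mathcal R(0)=o(\epsilon^3)$ follows the KdV flow for times of order $\epsilon^{-3}$. The relative error is $O(\epsilon^2)$ if $\mathcal R(0)=O(\epsilon^7)$. Neither the KdV coefficients nor $C$ depend on the trap.

We can now test the sharpness of (9). Take $L=2\pi$, $a(\zeta,0)=\cos\zeta$, and

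$$\Psi(0)=\varphi_0\sqrt r\,e^{i\vartheta},\qquad\vartheta_z=u-\bar u,$$

where $\bar u=O(\epsilon^4)$ is the mean of $u$. Then $\mathcal R(0)=\tfrac12\bar u^2H=O(\epsilon^7)$ and $\mathcal E=\pi\epsilon^3+O(\epsilon^5)$.

Consider the second harmonic $k=2\epsilon$. Initially $\hat\sigma_k=0$ and $\hat j_k=O(\epsilon^3)$, so $\hat\sigma^{\rm lin}_k=O(\epsilon^3)$ at all times. For bounded $\tau$, (3) and (25) give

$$|\hat\sigma_k-\hat r_k|\le2\sqrt{H\mathcal R}=O(\epsilon^3).$$

Since $a_\tau(\zeta,0)=\tfrac12\sin2\zeta+\tfrac18\sin\zeta$, we have $|\hat r_k|=\epsilon\,[\pi\tau/2+O(\tau^2)]$. The right-hand side of (9) is $4\pi\epsilon\tau\,[1+O(\epsilon^2)]$.

The ratio of the true error to the bound therefore tends to $1/8$ as $\epsilon\to0$ and then $\tau\to0$. In this limit $\Omega_kt\to\infty$, so the linear growth in time in (9) is real, in every trap.

## 5. Harmonic and axial traps

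### 5.1. Transverse harmonic trap

For $V=\tfrac12\omega^2\varrho^2$, the transverse ground state is known to be Gaussian (see [22,23]):

$$\varphi_0^2=\frac\nu\pi e^{-\nu\varrho^2},\qquad\nu=b+\sqrt{b^2+\omega^2},\qquad e_0=\nu-b\ln\frac\nu\pi .$$

Indeed, writing $\varphi=\varphi_0U$ and using $\nu^2=\omega^2+2b\nu$, we get

$$e[\varphi]-e_0=\int\varphi_0^2\left(\tfrac12|\nabla U|^2-b|U|^2\ln|U|^2\right)dx\,dy .$$

Gross's inequality [24] states that $\int\varphi_0^2|U|^2\ln|U|^2\le\nu^{-1}\int\varphi_0^2|\nabla U|^2$ when $\int\varphi_0^2|U|^2=1$, the integrals being over the plane. Since $\nu/2-b=\omega^2/2\nu$, for either sign of $b$ we obtain

$$E_\perp\ge\frac{\omega^2}{2\nu}\int n\ln\frac{n}{\sigma\varphi_0^2}\,d^3x .$$

The bounds on $E_\perp$ in (5), (14) and (23) therefore control the full three-dimensional density in relative entropy.

The equilibrium radius $\nu^{-1/2}$ does not depend on $\sigma$. The energy per unit length is $e_0\sigma-b\sigma\ln\sigma$ for every $\sigma>0$. In particular, there is no maximal linear density for $b>0$. The maximum found in [6] results from using the parabolic Gross–Pitaevskii profile, which does not solve (1).

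### 5.2. Axial potential

Let $b=-1$, and add any smooth periodic potential $W(z)$ to $V$. The equation

$$-\tfrac12\chi''+W\chi+\chi\ln\chi^2=\mu\chi$$

has a smooth positive solution. For $\mu=0$, the constants $e^{-\max W/2}$ and $e^{-\min W/2}$ are ordered sub- and supersolutions. Rescaling $\chi$ only shifts $\mu$, so we can give $r=\chi^2$ mean 1.

Take $u=0$ in (20). Since $W=\mu+\tfrac12(w'+w^2)-\ln r$, the conserved energy above the state $\varphi_0\chi$ is exactly $\mathcal E=\mathcal R$. Hence $\int Q\le2\mathcal E$.

The second equation in (6) acquires the right-hand side $-W'\sigma$. For smooth $h(z)$, it follows that

$$\frac{d^2}{dt^2}\int h\sigma=\int\left[h''(\Pi+\sigma)-\tfrac14h''''\sigma-h'W'\sigma\right].$$

Introduce $\mathcal A=-\tfrac12\partial_z^2-w\partial_z$, which is self-adjoint and nonnegative with weight $r$. Its square is

$$\mathcal A^2h=\tfrac14h''''+wh'''+(w'+w^2)h''+\left(\tfrac12w''+ww'\right)h' .$$

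Substituting (21) and the expression for $W$, we obtain

$$\frac{d^2}{dt^2}\int h\sigma+\int\sigma\,\mathcal A(\mathcal A+2)h=\int h''Q .$$

If $\mathcal Ah=\lambda h$ with $\lambda>0$, the amplitude $\int h\sigma$ is therefore a forced oscillator of frequency $\Omega=\sqrt{\lambda(\lambda+2)}$. It differs from the free oscillation with the same initial data by at most $2\mathcal E\|h''\|_\infty t/\Omega$. This extends (9) to axial potentials that need not be weak or slowly varying.

## 6. Conclusion

We have shown that the one-dimensional character of sound in a logarithmic condensate requires neither tight confinement nor the Thomas–Fermi approximation. It follows from the exact equation (7) and the energy decomposition (5), and it holds for all finite-energy states.

For negative coupling, linear acoustics has the explicit error (9), which is optimal up to a constant. Nonlinear waves follow the isothermal Euler and KdV equations, with the errors (24) and (25). For positive coupling, the length $\pi\hbar/\sqrt{mb}$ separates stable condensates from unstable ones in every trap, and the critical length itself is stable.

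Some limits should be noted. We assumed periodic or Neumann ends, and potentials that are sums of a transverse and an axial part. We do not claim that the time dependence in (11) is optimal. Equation (7) and Result 1 remain valid after a wave breaks, but Result 3 needs a smooth reference flow, so it does not by itself describe a dispersive shock.

## Appendix: Solutions and balance laws

*Existence and conservation.* The argument is standard [7]. For small $\eta>0$, the growth of $V$ and the Hölder and Sobolev inequalities embed $\mathcal X$ compactly in $L^p$ for $2-2\eta\le p<6$. The function $G(\Psi)=\Psi\ln|\Psi|^2$ satisfies $|G|\le C(|\Psi|^{1-\eta}+|\Psi|^{1+\eta})$. It therefore maps weakly convergent sequences in $\mathcal X$ to strongly convergent sequences in $L^2$.

At fixed $N$, the Hölder and Gagliardo–Nirenberg inequalities give

$$\left|\int n\ln n\,d^3x\right|\le C\left(1+\|\Psi\|_{\mathcal X}^{2-2\eta}\right).$$

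So the energy bounds the $\mathcal X$ norm for either sign of $b$. The same facts in two dimensions show that $e_0$ is finite and attained.

Galerkin approximations in the eigenfunctions of $-\tfrac12\nabla^2+V$ conserve $N$ and $E$. They are bounded in $\mathcal X$, and their time derivatives are bounded in the dual space $\mathcal X'$. A subsequence converges to a solution in $L^\infty(\mathbb R;\mathcal X)\cap C(\mathbb R;L^2)$ with constant $N$ and $E(t)\le E(0)$.

The inequality of [7],

$$\left|\operatorname{Im}\left[(G(\Psi_1)-G(\Psi_2))(\Psi_1-\Psi_2)^*\right]\right|\le2|\Psi_1-\Psi_2|^2,$$

gives uniqueness by Gronwall's lemma. Solving backwards from time $t$ then gives $E(t)=E(0)$. A smooth periodic $W(z)$ changes none of these steps.

*Balance laws.* Let $h(z)$ be smooth, real and periodic. Pairing (1) with $h\Psi$ and taking the imaginary part gives the first equation in (6).

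For the second, convolve (1) in $z$ with a smooth kernel. This commutes with $-\tfrac12\nabla^2+V$ and puts all $z$-derivatives of the smoothed function in $\mathcal X$. We may therefore compute with the smoothed function, writing it again as $\Psi$ and the smoothed nonlinear term as $G$:

$$\frac{d}{dt}\int hj=2\operatorname{Re}\left\langle\left(-\tfrac12\nabla^2+V\right)\Psi-bG,\ h\Psi_z+\tfrac12h'\Psi\right\rangle .$$

The transverse terms integrate to zero, because they form the derivative $\partial_z[h(\tfrac12|\nabla_\perp\Psi|^2+Vn)]$. The axial kinetic term gives $\int(h'\Pi-\tfrac14h'''\sigma)$.

We now remove the smoothing. This is allowed because $\Psi$, $\Psi_z$ and $G(\Psi)$ are bounded in $L^2$ uniformly in time. The chain rule gives $2\operatorname{Re}(G^*\Psi_z)=(n\ln n-n)_z$, so the nonlinear term equals

$$-b\int\left[h\,(n\ln n-n)_z+h'n\ln n\right]d^3x=-b\int h'\sigma .$$

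This proves the second equation in (6). An axial potential adds the term $\int W(h\sigma)_z=-\int hW'\sigma$.
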